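\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{euscript}
\usepackage[textwidth=15cm, hcentering]{geometry}
\usepackage[colorlinks]{hyperref}
\swapnumbers

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cons}[theo]{Construction}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{theo*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\h}{\widehat}
\newcommand{\on}{\operatorname}
\newcommand{\Map}{\on{Map}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\pGT}{\h{\mathrm{GT}}}
\newcommand{\puGT}{\underline{\pGT}}

\title[Self-maps of profinite little disk spaces]{Self-maps of profinite little disk spaces and the Grothendieck-Teichm\"uller group}
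\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Horel identified the homotopy automorphisms of the profinitely completed little $2$-disks operad with the Grothendieck-Teichm\"uller group. We show that a single space of this operad is enough. For every $n\geq 4$, each $\Sigma_n$-equivariant self-map of the completion of $\E_2(n)$ is given by an element of $\pGT$ up to a rotation. Neither compatibility with operadic composition nor invertibility is assumed. As a consequence, we classify all continuous endomorphisms of the profinite braid group on at least five strands.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $\E_2$ be the operad of little $2$-disks and let $\pGT$ be the profinite Grothendieck-Teichm\"uller group. Our main result is the following.

\begin{theo*}[\ref{theo-main}]
Let $n\geq 4$. The monoid of homotopy classes of $\Sigma_n$-equivariant self-maps of the profinite completion of $\E_2(n)/\on{SO}(2)$ is isomorphic to $\pGT$. For $\E_2(n)$ itself, this monoid is
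\[\pGT\times\big(1+n(n-1)\h{\Z}\big).\]
\end{theo*}

We first explain how this compares with what is known about the operad.

\subsection*{The operad and its spaces}

The main theorem of \cite{horel} says that the homotopy endomorphisms of the profinite completion of $\E_2$ form Drinfel'd's monoid $\puGT$, whose group of units is $\pGT$. Such an endomorphism consists of an equivariant self-map in every arity, and these maps are coherently compatible with all the operadic compositions. The compatibility is what drives the proof: it fixes the image of a Dehn twist and it produces the hexagon and pentagon equations.

The theorem above says that this compatibility is automatic. One may keep one arity $n\geq 4$ and forget everything else. The only new self-maps are the obvious ones, which rotate a configuration by a profinite multiple of the argument of its discriminant. They account for the multiplicative monoid $1+n(n-1)\h\Z$. Once this rotation is removed, an equivariant self-map of the $n$-th space extends to an automorphism of the whole operad, and the space of such extensions is contractible (corollary \ref{coro-operad}).

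\subsection*{Content of the present paper}

The completion of $\E_2(n)/\Sigma_n$ is the classifying space of the profinite braid group $\h{B}_n$. From five strands on, we can drop the equivariance as well. We denote by $\sigma_i$ the Artin generators and by $z_n$ the full twist.

\begin{theo*}[\ref{theo-all homomorphisms}]
Let $n\geq 5$ and $m\leq n$, and let $\phi:\h{B}_n\to\h{B}_m$ be a continuous homomorphism whose image is not procyclic. Then $m=n$, and there are unique $\gamma\in\pGT$ and $c\in\h\Z$ such that $\phi$ is conjugate to $\sigma_i\mapsto\gamma(\sigma_iz_n^c)$.
\end{theo*}

The lower bound on $n$ is sharp in both theorems (remark \ref{rem-sharp}).

\subsection*{Future work}

We use the torsion of $B_n/\langle z_n\rangle$ in an essential way, and we have not been able to treat the pure braid groups. In particular, we do not know whether a self-map of the completion of $\E_2(n)$, with $n\geq 4$, that induces an isomorphism in homology must be an equivalence. We also leave aside homomorphisms $\h{B}_n\to\h{B}_m$ with $m>n$.

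\subsection*{Related work}

The \emph{automorphisms} of $\h{B}_n$ were determined by Minamide and Nakamura \cite{minamidenakamura}, building on work of Hoshi, Minamide and Mochizuki \cite{hmm}. We use their theorem at the last step. What we prove is that, modulo the center, an equivariant endomorphism is always an automorphism.

The equality $\puGT=\pGT$ was established recently; see the notes of Schneps \cite[Sections I and III]{schneps}. That result is about endomorphisms which are assumed to send Dehn twists to conjugates of powers of Dehn twists. Here the main difficulty is to prove that they do. For discrete braid groups, the analogue of our second theorem is due to Castel \cite{castel} and to Chen, Kordek and Margalit \cite{ckm}. Their proofs rest on Nielsen-Thurston theory, which is not available for profinite braids.

Several of our tools are borrowed. Proposition \ref{prop-degree} is a variant of \cite[Proposition I.2]{schneps}, and centralizers of involutions are used in \cite[Section II]{schneps} much as in lemma \ref{lemm-harmonic}. The detection of peripheral elements in the homology of finite covers goes back to Nakamura \cite{nakamura}. Reading the intersection form of a surface from its second configuration space, and using the definiteness of the monodromy of a Dehn twist, are techniques of combinatorial anabelian geometry \cite{hoshimochizuki}.

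\section*{Notations}

\begin{itemize}
\item Subgroups of profinite groups are closed and homomorphisms between profinite groups are continuous. We write $g_p$ for the $p$-part of an element $g$. A profinite group has \emph{odd order} if all its finite quotients do. By default, homology of profinite groups has coefficients in $\h\Z$, and $[g]$ is the class of $g$ in $H_1$.

\item We denote by $K_n\subset B_n$ the pure braid group and by $x_{ij}$ its standard generators. The full twist is $z_n=(\sigma_1\cdots\sigma_{n-1})^n$. We view $B_k$ as the subgroup of $B_n$ on the first $k$ strands.

\item We denote by $\B_n$ and $\K_n$ the profinite completions of $B_n/\langle z_n\rangle$ and $K_n/\langle z_n\rangle$. Thus $\K_n$ is the completed fundamental group of the moduli space $\mathcal{M}_{0,n+1}\simeq\E_2(n)/\on{SO}(2)$, whose marked points we label $1,\ldots,n,\infty$. The group $H_1(\K_n)$ is generated by the $[x_{ij}]$, with the single relation that their sum is zero.

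\item We write $\pi_i$ for the map that forgets the point $i$. There is an exact sequence
\[1\to F_n\to\K_{n+1}\xrightarrow{\pi_{n+1}}\K_n\to 1\]
in which $F_n$ is the completed fundamental group of a sphere with $n+1$ punctures. It is a free profinite group of rank $n$. The loops around the punctures are $x_{1,n+1},\ldots,x_{n,n+1}$ and $z_n$, and their product is $1$. By induction, $\K_n$ has trivial center.

\item We put $U=\mathcal{M}_{0,4}$ and $F=\K_3$. The loops $c_1=x_{12}$, $c_2=x_{23}$ and $c_3=(c_1c_2)^{-1}$ around the punctures of $U$ are conjugate in $\B_3$. The group $\B_3$ is the free profinite product of the cyclic groups generated by $s=\sigma_1\sigma_2\sigma_1$ and $t=\sigma_1\sigma_2$, of orders $2$ and $3$.

\item A homomorphism is \emph{over $\Sigma_n$} if it commutes with the projections to $\Sigma_n$. A \emph{conjugate} of an endomorphism of $F$ is its composite with an inner automorphism of $F$.
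\end{itemize}

\section*{Sketch of the proof}

Everything follows from a statement about groups.

\begin{theo*}[\ref{theo-invertible}]
For $n\geq 4$, every homomorphism $\phi:B_n\to\B_n$ over $\Sigma_n$ kills $z_n$ and induces an automorphism of $\B_n$.
\end{theo*}

The main case is $n=4$. We first show that $\phi$ is compatible with the five projections $\K_4\to F$. In particular it induces an endomorphism $\psi$ of $F$, and we want to prove that $\psi$ preserves the punctures of $U$.

The space $\mathcal{M}_{0,5}$ is the complement of the diagonal in $U\times U$. The image under $\phi$ of a meridian of the diagonal has linking numbers with the lifts of the diagonal to all finite covers. These numbers form a $2$-adic measure $\mu$ on $F$, and $\psi$ multiplies the equivariant intersection form of $U$ by $\mu$. In the discrete case $\mu$ would be supported at a point. In the profinite case it could be spread over a subgroup $Z$ of odd order, and then the intersection form would tell us very little.

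We rule this out with torsion. The elements of order $2$ and $3$ of $\B_3$ force the loop around any puncture to act on $Z$ without fixed points. On the other hand, the fixed curve of an involution of $\mathcal{M}_{0,5}$ gives a correspondence from $U$ to itself which fills in a puncture. We show that these two facts are compatible only if $Z$ is trivial.

It follows that $\psi$ preserves the intersection form up to a scalar. A dimension count then shows that it preserves the punctures, and hence that it is invertible. The other strands are added one at a time.

\section{A few facts about profinite groups}

We use the following two facts without further comment.

\begin{itemize}
\item A pro-$p$ subgroup of a free profinite group is free pro-$p$, and a free pro-$p$ group with non-trivial center is isomorphic to $\Z_p$. Hence a free profinite group is torsion-free and its abelian subgroups are procyclic (see \cite[Chapters 7 and 8]{ribeszalesskii}).

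\item In a free profinite product of groups $G_1,\ldots,G_k$, every element of finite order is conjugate into a factor. Moreover $G_i\cap gG_jg^{-1}$ is trivial unless $i=j$ and $g\in G_i$. In particular, the centralizer of a non-trivial element of $G_i$ lies in $G_i$ (see \cite{herfortribes}).
\end{itemize}

The second fact applies to the loops around the punctures in $F_n$ for $n\geq 2$, since any two of them are part of a basis.

\begin{lemm}\label{lemm-odd centralizer}
If a subgroup $H$ of $F$ has $\Z_2^2$ as a quotient, then its centralizer in $F$ has odd order.
\end{lemm}

\begin{proof}
A Sylow $2$-subgroup $Q$ of $H$ is not procyclic. If $g=g_2$ centralizes $H$, then $g$ is central in the free pro-$2$ group $Q\langle g\rangle$, which is not procyclic. Hence $g=1$.
\end{proof}

\begin{lemm}\label{lemm-center}
Let $G$ be a free profinite product of finitely many finite groups and let $\rho$ be a homomorphism from $G$ to a finite group whose kernel is free. Let $H$ be a subgroup of $G$. Let $h\in H$ be such that $\rho(h)$ has prime order $p$ and $h^p$ is central in $H$. Assume either that $p=3$ and $\rho(H)\cong\Sigma_3$, or that $p=2$ and $\rho(H)\cong(\Z/2)^2$. Then $h^p=1$.
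\end{lemm}

\begin{proof}
Suppose that $w=h^p$ is non-trivial. It lies in $\ker\rho$, so it has infinite order. Non-trivial torsion elements of $G$ have finite centralizers, so $H$ is torsion-free. Since $h_p\neq 1$, it follows that $w_p\neq 1$.

Let $Q$ be a Sylow $p$-subgroup of $H$. The free pro-$p$ group $Q\cap\ker\rho$ contains the central element $w_p$, so it is isomorphic to $\Z_p$. Thus $\langle w_p\rangle$ is open and central in $Q$. By Schur's theorem the commutator subgroup of $Q$ is finite, hence trivial, and therefore $Q\cong\Z_p$.

In the second case this is impossible, because $Q$ maps onto $(\Z/2)^2$. In the first case, the Frattini argument gives an element of $H$ that normalizes $Q$ and maps to a transposition. It fixes $w_p$, so it centralizes $Q$. But it acts non-trivially on $\rho(Q)\cong\Z/3$.
\end{proof}

\begin{coro}\label{coro-three strands}
A homomorphism $B_3\to\B_3$ over $\Sigma_3$ kills $z_3$, and its image has trivial centralizer in $F$.
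\end{coro}

\begin{proof}
Apply the lemma to the image $h$ of $\sigma_1\sigma_2$. It shows that $h$ has order $3$, so the centralizer of $h$ is finite.
\end{proof}

\begin{lemm}\label{lemm-odd subgroup}
Let $\psi$ be an endomorphism of $\B_3$ over $\Sigma_3$. Let $A\subset F$ be a subgroup of odd order which is normalized by the image of $\psi$.
\begin{enumerate}
\item The group $A$ is procyclic and is centralized by $\psi([\B_3,\B_3])$.
\item If $c$ is conjugate to one of the $c_i$, then $a\mapsto[\psi(c),a]$ is an automorphism of $A$.
\end{enumerate}
\end{lemm}

\begin{proof}
The elements $\psi(s)$ and $\psi(t)$ have finite centralizers, so they act on $A$ without non-trivial fixed points. For $a\in A$, the element $b=a^{-1}\psi(s)a\psi(s)$ is inverted by $\psi(s)$, and $ab^{1/2}$ is fixed by $\psi(s)$. Hence $a=b^{-1/2}$ is inverted by $\psi(s)$. This shows that $A$ is abelian, so it is a product of groups $\Z_q$ for distinct primes $q$. Its automorphism group is abelian, which proves (1).

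The elements $c$ and $t$ have the same image in the abelianization $\Z/6$ of $\B_3$. Thus $\psi(c)$ acts on each factor $\Z_q$ by a primitive cube root of unity $\omega$. This forces $q\neq 3$, and then $\omega-1$ is a unit.
\end{proof}

\section{Punctured spheres}

In this section we give two criteria for an element to be peripheral, and we show that an endomorphism which preserves the punctures is invertible. Recall that the classes of the punctures of a connected surface span a direct summand of its first homology group, and that the only relation between them is that their sum vanishes.

\subsection*{The intersection pairing}

Let $E$ be an algebraic closure of $\mathbb{Q}_2$. By a \emph{representation} we mean a finite-dimensional representation of $F$ over $E$ with open kernel. Let $W$ be an open normal subgroup of $F$, let $G=F/W$ and let $U_W\to U$ be the associated cover. Using the intersection form of $U_W$, we define
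\[\eta_W(a,b)=\sum_{g\in G}\langle a,gbg^{-1}\rangle\, g\in\Z_2[G]\qquad\text{for }a,b\in H_1(W;\Z_2).\]
These elements span a two-sided ideal of $\Z_2[G]$.

If $W$ acts trivially on a representation $L$, the homology of $U$ with coefficients in $L$ is
\[H_1(L)=\big(H_1(W;\Z_2)\otimes L\big)_G.\]
The intersection pairing between $H_1(L^\vee)$ and $H_1(L)$ is given by
\[\langle a\otimes\xi,b\otimes v\rangle=\xi\big(\eta_W(a,b)v\big).\]
These objects do not depend on $W$. The rank $r(L)$ of the pairing is obtained by replacing $U_W$ by its compactification, and the Chevalley-Weil formula gives
\begin{equation}\label{e-rank}
r(L)=\dim L-\sum_{i=1}^3\dim L^{c_i}+2\dim L^F.
\end{equation}

We say that $L$ is \emph{generic} if $L^{c_i}=0$ for all $i$. In that case $\dim H_1(L)=r(L)=\dim L$. A character $M$ of $H_1(F;\Z_2)$ of finite order is \emph{$G$-generic} if $M(c_i)^{|G|}\neq 1$ for all $i$. For such a character, an element of $F$ whose class in $H_1(F;\Z_2)$ is an odd multiple of some $[c_i]$ fixes no non-zero vector of $E[G]\otimes M$.

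\begin{prop}\label{prop-peripheral}
Let $\psi$ be an endomorphism of $F$ which acts on $H_1(F;\Z_2)$ by a non-zero scalar. Assume that $r(\psi^*L)\leq r(L)$ for every representation $L$. Then each $\psi(c_i)$ is conjugate to a power of $c_i$.
\end{prop}

\begin{proof}
We treat $c_1$. Since $L^F\subset L^{\psi(F)}$, the hypothesis and \eqref{e-rank} give
\begin{equation}\label{e-inequality}
\sum_i\dim L^{\psi(c_i)}\geq\dim L^{c_1}.
\end{equation}
Fix an open normal subgroup $W$. Let $e$ and $k_i$ be the orders of $c_1$ and $\psi(c_i)$ in $F/W$. The characters $\chi:W\to E^\times$ of finite order that kill $c_1^e$ form a divisible group $D$, because $H_1(W)/\h\Z[c_1^e]$ is a free $\h\Z$-module.

For $\chi\in D$, the element $c_1$ has a non-zero fixed vector in $\on{Ind}_W^F\chi$. By \eqref{e-inequality}, so does some $\psi(c_i)$. This means that $\chi$ kills one of the finitely many classes $[g\psi(c_i)^{k_i}g^{-1}]$. A divisible group has no proper subgroup of finite index, so by Neumann's lemma \cite{neumann} it is not a finite union of proper subgroups. Hence one of these classes is killed by all of $D$. In other words, there are a conjugate $u$ of some $\psi(c_i)$ and some $\nu\in\h\Z$ with
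\[[u^{k_i}]=\nu[c_1^e]\quad\text{in }H_1(W).\]
Mapping this equation to $H_1(F;\Z_2)$, we find that $i=1$ and $\nu\neq 0$.

Conjugation by $u$ fixes the class $\nu[c_1^e]$. The surface $U_W$ has at least three punctures, so the classes of any two of them are linearly independent. Hence $u$ fixes the puncture corresponding to $c_1^e$, that is, $u\in\langle c_1\rangle W$. As $W$ is arbitrary, the result follows by compactness.
\end{proof}

\subsection*{Endomorphisms preserving the punctures}

In the rest of this section, $F_k$ is the completed fundamental group of the plane $S$ with $k$ punctures. We write $d_1,\ldots,d_k,d_\infty$ for the standard loops around the punctures, so that $d_1\cdots d_kd_\infty=1$.

\begin{prop}\label{prop-degree}
Let $k\geq 2$. Let $\psi$ be an endomorphism of $F_k$ which sends each of $d_1,\ldots,d_k,d_\infty$ to a conjugate of a non-trivial power of itself. Then $\psi$ is an automorphism.
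\end{prop}

\begin{proof}
Let $W$ be an open subgroup containing the image of $\psi$ and let $S_W\to S$ be the associated cover. In $W$, the element $\psi(d_i)$ is a non-trivial power of a loop around a puncture of $S_W$ above $i$. The sum of the classes of these $k+1$ elements in $H_1(W)$ is zero. Therefore $S_W$ has no other puncture.

Suppose that $S_W$ has positive genus. It then has a connected double cover which is unramified at the punctures. The group of this cover still contains the image of $\psi$, yet the cover has $2(k+1)$ punctures. This contradicts the previous paragraph. Thus $S_W$ is a sphere with $k+1$ punctures, and $W=F_k$ by a comparison of Euler characteristics. So $\psi$ is surjective, and a surjective endomorphism of a finitely generated profinite group is bijective.
\end{proof}

\subsection*{Invariant conjugacy classes}

\begin{prop}\label{prop-invariant class}
Let $k\geq 3$. Let $w=w_2$ be a non-trivial element of $F_k$ whose conjugacy class is fixed by the action of $B_k$. Then $w$ is conjugate to a power of $d_\infty$.
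\end{prop}

\begin{proof}
(1) Let $\gamma$ be a simple closed curve in $S$. We first show that $w$ is conjugate into the closure of the fundamental group of one of the two sides of $\gamma$.

Suppose not. By compactness, the same fails in some finite quotient $F_k/W$. The image $\bar w$ of $w$ in this quotient then fixes no component of the complement of the preimage of $\gamma$ in $S_W$. As $\langle\bar w\rangle$ is a cyclic $2$-group, the stabilizers of these components in $\langle\bar w\rangle$ are contained in $\langle\bar w^2\rangle$.

Let $S'=S_W/\langle\bar w\rangle$, which is the cover with group $W'=W\langle w\rangle$. Let $\gamma_j$ be the components of the preimage of $\gamma$ in $S'$ and let $\Gamma$ be their dual graph. The double cover $S_W/\langle\bar w^2\rangle\to S'$ is trivial on the complement of the $\gamma_j$, so it is pulled back from $\Gamma$. Its monodromy along $w$ is non-trivial. Hence $w$ has non-zero image in $H_1(\Gamma;\Z_2)$.

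Some power $T$ of the Dehn twist along $\gamma$ lifts to a product of powers of the twists along the $\gamma_j$, with exponents $m_j>0$. It acts on $H_1(S')$ as $1+D$, where $D^2=0$ and
\[\langle Da,b\rangle=\pm\sum_jm_j\langle a,\gamma_j\rangle\langle b,\gamma_j\rangle.\]
The right-hand side is a definite form on the quotient $H_1(\Gamma;\mathbb{Q})$ of $H_1(S';\mathbb{Q})$, so it remains non-degenerate over $\mathbb{Q}_2$. Thus $D[w]\neq 0$ in $H_1(W';\Z_2)$, and the classes $[T^i(w)]$ for $i\geq 0$ are pairwise distinct. But the $T^i(w)$ are all conjugate to $w$ in $F_k$, so they fall into finitely many conjugacy classes of $W'$. This is a contradiction.

(2) Apply this to the standard curve that encloses the first $k-1$ punctures. Suppose that $w$ is conjugate into $\langle d_1,\ldots,d_{k-1}\rangle$. By braid invariance, it is conjugate into $\langle d_j:1\leq j\leq k,\ j\neq i\rangle$ for each $i\leq k$. The retraction $\rho_i$ onto this subgroup that kills $d_i$ therefore preserves the conjugacy class of $w$. Since $\rho_1\cdots\rho_k$ is trivial, we get $w=1$, which is excluded.

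So $w$ is conjugate into $\langle d_k,d_\infty\rangle$. By braid invariance, it also lies in a subgroup generated by a conjugate of $d_1$ and a conjugate of $d_\infty$. The group $F_k$ is free on $d_1,d_3,\ldots,d_k,d_\infty$, so there is a retraction onto $\langle d_k,d_\infty\rangle$ that kills $d_1$. It preserves the conjugacy class of $w$, and it sends $w$ to a conjugate of a power of $d_\infty$.
\end{proof}

\section{The linking measure}

\subsection*{Large subgroups}

\begin{defi}
A subgroup $P$ of $F$ is \emph{large} if the power of $2$ in its supernatural index is finite. For an endomorphism $\psi$ of $F$, we denote by $Z(\psi)$ the subgroup of $F$ generated by the centralizers of the groups $\psi(P)$ with $P$ large. For a representation $L$, we denote by $I_\psi(L)$ the image of
\[\psi_*:H_1(\psi^*L)\to H_1(L),\qquad a\otimes v\mapsto\psi(a)\otimes v.\]
\end{defi}

If $P$ is large and $W$ is open, then $P\cap W$ is large and its image in $H_1(W;\Z_2)$ has finite index.

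\begin{lemm}\label{lemm-large}
Let $P$ be a large subgroup of $F$.
\begin{enumerate}
\item The space $I_\psi(L)$ depends only on the restriction of $\psi$ to $P$. It does not change if $\psi$ is replaced by a conjugate.
\item If $g\in F$ centralizes $\psi(P)$, then $\psi_*(a\otimes(g-1)v)=0$ for all $a$ and $v$.
\end{enumerate}
\end{lemm}

\begin{proof}
By the observation above, it is enough to consider elements $a\otimes v$ with $a\in P$. Both claims then follow from the identity $g\psi(a)g^{-1}\otimes gv=\psi(a)\otimes v$, which holds in $H_1(L)$ for all $g\in F$.
\end{proof}

\subsection*{Two points on a pair of pants}

Let $\Pi$ be the completed fundamental group of the complement of the diagonal in $U\times U$, based near the diagonal. The kernel $N$ of the surjection $\Pi\to F\times F$ is normally generated by a meridian $m$ of the diagonal. Pushing the diagonal off itself along a nowhere vanishing vector field, we see that the centralizer of $m$ contains a lift of $(h,h)$ for every $h\in F$.

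\begin{cons}
Let $W$ be an open normal subgroup of $F$ and let $G=F/W$. The preimage of the diagonal in $U_W\times U_W$ is a disjoint union of curves. They are indexed by the set $(G\times G)/G$, which we identify with $G$ by $(a,b)\mapsto ab^{-1}$.

Consider a loop in the complement of the diagonal that is null-homotopic in $U\times U$. It bounds a disk there, which is unique up to homotopy. Lifting the disk and counting its intersections with these curves, we get an element of $\Z[G]$.

This homomorphism extends to a continuous map $N\to\Z_2[G]$. Indeed, its reduction modulo $2^k$ defines an extension of $\pi_1(U\times U)$ by a finite group, and such an extension is residually finite because a product of two finitely generated free groups is good in the sense of Serre. Taking the limit over $W$, we obtain a homomorphism
\[\ell:N\to\Z_2[[F]]\]
with the following properties.
\begin{itemize}
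\item We have $\ell(m)=1$. If $y\in\Pi$ lifts $(a,b)$, then $\ell(yny^{-1})=a\,\ell(n)\,b^{-1}$.
\item Let $a,b\in W$, and let $\tilde a$ and $\tilde b$ be lifts of $(a,1)$ and $(1,b)$. Then $\ell([\tilde a,\tilde b])$ has image $\pm\eta_W(a,b)$ in $\Z_2[G]$, with a universal sign. For loops $a$ and $b$, this holds because the commutator bounds the torus $a\times b$ cut open. The general case follows by continuity.
\end{itemize}
We think of the elements of $\Z_2[[F]]$ as $2$-adic measures on $F$.
\end{cons}

\begin{prop}\label{prop-linking}
Let $\phi$ be an endomorphism of $\Pi$ which covers an endomorphism $\psi_1\times\psi_2$ of $F\times F$. Assume that $\phi$ acts on $H_1(\Pi;\Z_2)$ by a scalar $\lambda\in\Z_2^\times$.
\begin{enumerate}
\item Some conjugate of $\psi_2$ agrees with $\psi_1$ on a large subgroup.
\item The groups $Z(\psi_1)$ and $Z(\psi_2)$ have odd order.
\item Assume that $\psi_1=\psi_2=\psi$ and that $Z(\psi)$ acts trivially on $L$. Then the intersection pairing between $I_\psi(L^\vee)$ and $I_\psi(L)$ has rank $r(\psi^*L)$.
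\end{enumerate}
\end{prop}

\begin{proof}
Put $\mu=\ell(\phi(m))$. The class of $m$ in the torsion-free group $H_1(\Pi;\Z_2)$ is non-zero, so the total mass of $\mu$ is $\lambda$. Since $m$ commutes with a lift of $(h,h)$, we have
\begin{equation}\label{e-invariance}
\psi_1(h)\,\mu=\mu\,\psi_2(h)\qquad\text{for all }h\in F.
\end{equation}
It follows that $\ell(\phi(n))=\psi_1(\ell(n))\mu$ when $n$ is a conjugate of $m$, and hence for all $n\in N$.

Let $W$ and $W'$ be open normal subgroups such that both $\psi_i$ send $W'$ into $W$. Applying the last formula to commutators gives
\begin{equation}\label{e-isometry}
\eta_W(\psi_1a,\psi_2b)=\psi_1\big(\eta_{W'}(a,b)\big)\,\mu\quad\text{in }\Z_2[F/W],\qquad\text{for }a,b\in W'.
\end{equation}

\emph{The support of $\mu$.} Let $F$ act on itself by $h\cdot g=\psi_1(h)g\psi_2(h)^{-1}$, and let $T$ be the set of points with large stabilizer. We claim that $\mu$ is supported on the closure of $T$.

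Let $C$ be a coset of $W$ with $\mu(C)\neq 0$, and let $e$ be the $2$-adic valuation of $\mu(C)$. The group $W'$ preserves $C$, and it preserves $\mu$ by \eqref{e-invariance}. Hence, for every open normal subgroup $W_1\subset W$, the finite set $C/W_1$ contains a $W'$-orbit whose cardinality has valuation at most $e$. The image of such an orbit in a coarser quotient has the same property. By compactness, some point of $C$ has this property in all the quotients. This point lies in $T$, which proves the claim.

As $\mu\neq 0$, the set $T$ is non-empty, and this is (1). In the situation of (3), we have $T\subset Z(\psi)$, so $\mu$ acts on $L$ as the scalar $\lambda$. Equation \eqref{e-isometry} then says that $\psi_*$ multiplies the intersection pairing by $\lambda$. This proves (3).

\emph{The stabilizer of $\mu$.} By symmetry, it is enough to prove (2) for $\psi_1$. Let $g$ centralize $\psi_1(P)$, with $P$ large. We show that $g\mu=\mu$.

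Let $L$ be a representation on which $W$ acts trivially. Lemma \ref{lemm-large}(2), applied to $g^{-1}$ and $L^\vee$, and equation \eqref{e-isometry} show that
\[(g-1)\,\psi_1\big(\eta_{W'}(a,b)\big)\,\mu\]
acts as zero on $L$ for all $a,b\in W'$. Assume that $\psi_1^*L$ is generic. Each of its irreducible constituents $L'$ has $r(L')>0$, so the ideal of $E[F/W']$ spanned by the $\eta_{W'}(a,b)$ acts non-trivially on $L'$. By semisimplicity, this ideal contains an element that acts as the identity on $\psi_1^*L$. Hence $(g-1)\mu$ acts as zero on $L$.

Now let $G$ be any finite quotient of $F$ and let $A=H_1(F;\Z_2)$. Let $\nu$ be the image of $(g-1)\mu$ in $\Z_2[[G\times A]]$. The previous paragraph applies to $L=E[G]\otimes M$ for every $G$-generic character $M$. Therefore the product of $\nu$ with the element $\prod_i(c_i^{|G|}-1)$ of $\Z_2[[A]]$ vanishes at every character of $A$ of finite order, so it is zero. Since $\Z_2[[A]]$ is a domain, we get $\nu=0$. Thus $g\mu=\mu$.

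We have shown that $\mu$ is invariant under left translation by $Z(\psi_1)$. The order of the image of $Z(\psi_1)$ in any finite quotient of $F$ therefore divides the total mass $\lambda$ in $\Z_2$. So this order is odd.
\end{proof}

\section{Four strands}

We start with a computation in homology. Let $n\geq 4$ and let $\phi:B_n\to\B_n$ be a homomorphism over $\Sigma_n$. The class of $\phi(x_{12})$ in $H_1(\K_n)$ is invariant under the stabilizer of $\{1,2\}$. So is any lift of it to the free $\h\Z$-module on the $x_{ij}$, because permutations preserve the sum of the coefficients. Taking the lift in which $x_{13}$ does not appear, we get
\begin{equation}\label{e-homology}
[\phi(x_{12})]=\lambda[x_{12}]+\kappa\sum_{2<i<j}[x_{ij}]\qquad\text{with }\lambda,\kappa\in\h\Z.
\end{equation}
Write $\phi(\sigma_1)=y\sigma_1$ with $y\in\K_n$. The class above is then $[y]+\sigma_1[y]+[x_{12}]$. Comparing the coefficients of $x_{12}$ and $x_{34}$, we see that $\lambda-\kappa$ is odd.

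For the rest of this section, $n=4$.

\subsection*{The five projections}

Let $\epsilon:\B_4\to\B_3$ be the map that sends $\sigma_1$ and $\sigma_3$ to $\sigma_1$, and $\sigma_2$ to $\sigma_2$. It restricts to $\pi_\infty$ on $\K_4$, and it covers the map $\Sigma_4\to\Sigma_3$ whose kernel is the Klein group $V$. The group $V$ acts by M\"obius transformations on any sphere with four punctures, and the quotient is a plane with three cone points of order $2$. The kernel $O$ of $\epsilon$ is the completed fundamental group of this orbifold. It is thus a free profinite product of three groups of order $2$, one for each involution of $V$. The kernel of $O\to V$ is the free group $\ker\pi_\infty$.

We put $\iota=(\sigma_1\sigma_2\sigma_3)^2$. This braid has square $z_4$ and permutation $(13)(24)$, and it conjugates $\sigma_1$ to $\sigma_3$.

\begin{lemm}\label{lemm-projections}
The homomorphism $\phi$ kills $z_4$, so it defines an endomorphism of $\B_4$. We have $\kappa=0$, so $\phi$ acts on $H_1(\K_4)$ by the odd scalar $\lambda$. Moreover, there are endomorphisms $\psi$ and $\psi_\infty$ of $\B_3$ over $\Sigma_3$ such that, on $\K_4$,
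\[\pi_4\phi=\psi\pi_4\qquad\text{and}\qquad\pi_\infty\phi=\psi_\infty\pi_\infty.\]
\end{lemm}

\begin{proof}
(1) We apply corollary \ref{coro-three strands} to the restriction of $\epsilon\phi$ to $B_3$. It shows that $\epsilon\phi$ kills $z_3$, and also the central element $z_4$. The element $\epsilon\phi(\iota)$ lies in $F$ and has trivial square, so it is trivial. Hence $\epsilon\phi(\sigma_1)=\epsilon\phi(\sigma_3)$. This shows that $\epsilon\phi=\psi_\infty\epsilon$ for an endomorphism $\psi_\infty$ of $\B_3$ over $\Sigma_3$.

In particular, $\phi$ sends the normal closure of $\iota$ to a subgroup of $O$ which maps onto $V$. Lemma \ref{lemm-center}, applied to $h=\phi(\iota)$, gives $\phi(z_4)=1$.

(2) The map $\theta=\pi_4\phi$ is defined on the stabilizer of the fourth strand and takes values in $\B_3$. By corollary \ref{coro-three strands} it kills $z_3$, and its restriction to $B_3$ defines an endomorphism $\psi$ of $\B_3$. The element $z_3$ is the meridian of the divisor where the points $4$ and $\infty$ collide. Thus the restriction of $\theta$ to $\K_4$ factors through $(\pi_\infty,\pi_4):\K_4\to F\times F$. In particular, $A=\theta(\ker\pi_4)$ commutes with $\theta(\ker\pi_\infty)$.

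The element $x_{12}x_{34}^{-1}$ lies in $\ker\pi_\infty$. By \eqref{e-homology}, its image under $\theta$ has class $(\lambda-\kappa)[c_1]$. Conjugating by $B_3$, we see that $\theta(\ker\pi_\infty)$ maps onto $H_1(F;\Z_2)$. So $A$ has odd order by lemma \ref{lemm-odd centralizer}.

The group $A$ is normalized by the image of $\psi$, and its element $\theta(x_{34})$ commutes with $\psi(c_1)=\theta(x_{12})$. Lemma \ref{lemm-odd subgroup}(2) gives $\theta(x_{34})=1$. The class of this element is $\kappa[c_1]$, so $\kappa=0$. The conjugates of $x_{34}$ under $B_3$ generate $\ker\pi_4$, so $\theta=\psi\pi_4$.
\end{proof}

\begin{rem}\label{rem-identifications}
To regard $\psi$ and $\psi_\infty$ as endomorphisms of $F$, we have identified the targets of $\pi_4$ and $\pi_\infty$ with $U$. Another choice of labels or of base points replaces $\psi$ by $\on{Ad}(b)\,\psi\on{Ad}(b)^{-1}$ for some $b\in\B_3$. This is a conjugate of $\psi$, because $b\psi(b)^{-1}\in F$. The same holds for $\psi_\infty$. Likewise, since $\phi(\sigma_3)\in\K_4\sigma_3$, the map $\phi$ covers a conjugate of $\psi$ under the projection $\pi_3$.
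\end{rem}

\subsection*{The fixed curve of an involution}

Let $Y=\mathbb{P}^1\setminus\{0,1,-1,\infty\}$, embedded in $\mathcal{M}_{0,5}$ by
\[u\mapsto(1,u,-1,-u,\infty).\]
This curve is fixed by the permutation $(13)(24)$. We take $u=\sqrt{-1}$ as the base point, so that the fundamental group of $Y$ centralizes $\iota$.

The restriction of $\pi_\infty$ to $Y$ is $u\mapsto\big(\frac{u-1}{u+1}\big)^2$. It is an unramified double cover of $U$, and it identifies the completed fundamental group of $Y$ with a subgroup $F_Y$ of index $2$ in $F$. The restriction of $\pi_4$ is the open embedding $j:Y\to U$ that fills in the puncture $u=0$. We also write $j:F_Y\to F$ for the induced map. It kills the loop $c_0$ around $u=0$. The double cover is unramified at this puncture, so $c_0$ is conjugate in $F$ to one of the $c_i$.

\begin{lemm}\label{lemm-harmonic}
After conjugating $\phi$ by an element of $\K_4$, we have $j\psi_\infty=\psi j$ on $F_Y$.
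\end{lemm}

\begin{proof}
An involution of $\B_4$ with permutation $(13)(24)$ lies in $O$, since $F$ is torsion-free. These involutions form one conjugacy class of $O$, and each of them generates its own centralizer in $O$. So they form two conjugacy classes under $\ker\pi_\infty$. The two classes correspond to the two fixed points of the M\"obius involution, that is, to a fiber of the double cover $Y\to U$. Since $Y$ is connected, $\K_4$ permutes them transitively.

We may therefore assume that $\phi(\iota)=\iota$. Then $\phi$ preserves the centralizer $C$ of $\iota$ in $\K_4$. By the previous paragraph, $\pi_\infty$ maps $C$ isomorphically onto a subgroup of index $2$ of $F$. Hence $C$ is the completed fundamental group of $Y$, and the formula follows from lemma \ref{lemm-projections}.
\end{proof}

\begin{prop}\label{prop-Z trivial}
The group $Z(\psi)$ is trivial, and $r(\psi^*L)\leq r(L)$ for every representation $L$.
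\end{prop}

\begin{proof}
We normalize $\phi$ as in lemma \ref{lemm-harmonic}. Put $Z=Z(\psi)$ and $Z_\infty=Z(\psi_\infty)$.

(1) Any two of the five projections identify $\mathcal{M}_{0,5}$ with the complement of the diagonal in $U\times U$. We first use $\pi_3$ and $\pi_4$. By remark \ref{rem-identifications}, and because $\K_4\to F\times F$ is onto, a conjugate of $\phi$ covers $\psi\times\psi$. Proposition \ref{prop-linking}(3) gives:
\begin{equation}\label{e-pairing}
\text{if $Z$ acts trivially on $L$, then $I_\psi(L^\vee)$ and $I_\psi(L)$ pair with rank $r(\psi^*L)$.}
\end{equation}
So the second claim follows from the first.

(2) Next we use $\pi_\infty$ and $\pi_4$. By proposition \ref{prop-linking}, the groups $Z$ and $Z_\infty$ have odd order, and a conjugate $\psi'$ of $\psi$ agrees with $\psi_\infty$ on a large subgroup $P$. We may assume that $P$ is contained in the open subgroup $[\B_3,\B_3]$.

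The group $\B_3$ permutes the large subgroups of $F$. Thus $Z$ is normalized by $\psi(\B_3)$ and $Z_\infty$ is normalized by $\psi_\infty(\B_3)$. By lemma \ref{lemm-odd subgroup}(1), $Z$ is the centralizer of $\psi(P)$ and $Z_\infty$ is the centralizer of $\psi_\infty(P)$. In particular, $Z$ and $Z_\infty$ are conjugate. By lemma \ref{lemm-large}(1), we also have $I_\psi(L)=I_{\psi_\infty}(L)$ for every $L$.

(3) The group $Z_\infty$ has odd order, so it lies in $F_Y$. By lemma \ref{lemm-odd subgroup}(2), each of its elements has the form $[\psi_\infty(c_0),a]$ with $a\in Z_\infty$. Since $j\psi_\infty(c_0)=\psi j(c_0)=1$, we conclude that $j(Z_\infty)=1$.

(4) Suppose that $Z$ has non-trivial image in a finite quotient $G$ of $F$. Choose a $G$-generic character $M$ and put
\[L_0=E[G]\otimes M,\qquad L=\on{Ind}_{F_Y}^F(j^*L_0),\qquad d=\dim L_0.\]
The maps $\psi'$ and $\psi_\infty$ induce the identity on $F/F_Y$, because $\lambda$ is odd. So the two cosets of $F_Y$ have representatives in $\psi_\infty(F)$, and these normalize $Z_\infty$. It follows from (3) that $Z_\infty$ acts trivially on $L$. Hence so does its conjugate $Z$.

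We now bound $r(\psi^*L)$. The representation $\psi^*L\cong\psi'^*L$ is induced from $(j\psi')^*L_0$. The maps $\psi'$ and $\psi_\infty$ agree on $P\cap F_Y$, hence on $H_1(F_Y;\Z_2)$. So for $c\in F_Y$, the class of $j\psi'(c)$ in $H_1(F;\Z_2)$ is $\lambda[j(c)]$. Consequently, among the loops around the four punctures of $Y$, only $c_0$ can fix a non-zero vector of $(j\psi')^*L_0$. Formula \eqref{e-rank} gives
\[r(\psi^*L)\geq 2d-d=d.\]
By \eqref{e-pairing} and (2), the spaces $I_{\psi_\infty}(L^\vee)$ and $I_{\psi_\infty}(L)$ pair with rank at least $d$.

Shapiro's lemma identifies $H_1(L)$ and its pairing with the homology of $Y$ with coefficients in $j^*L_0$. The open embedding $j$ preserves intersection numbers, so $j_*I_{\psi_\infty}(L)$ has dimension at least $d$. Since $j\psi_\infty=\psi j$, this space is contained in $I_\psi(L_0)$. Therefore $\dim I_\psi(L_0)\geq d$.

(5) The representation $\psi^*L_0$ is generic, so $H_1(\psi^*L_0)$ has dimension $d$. By (4), the map $\psi_*$ is injective on it. The vectors $(g-1)v$ with $g\in Z$ span a subrepresentation $L_1$ of $\psi^*L_0$. It is non-zero by the choice of $G$, and it is a generic direct summand. So $H_1(L_1)$ is a non-zero subspace of $H_1(\psi^*L_0)$. But $\psi_*$ kills it by lemma \ref{lemm-large}(2). This contradiction shows that $Z$ is trivial.
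\end{proof}

\begin{theo}\label{theo-four strands}
The map $\psi$ is an automorphism of $\B_3$, and $\psi(x_{12})$ is conjugate in $F$ to $x_{12}^\lambda$.
\end{theo}

\begin{proof}
By propositions \ref{prop-Z trivial} and \ref{prop-peripheral}, each $\psi(c_i)$ is conjugate to a power of $c_i$. The exponent is $\lambda$, as one sees in $H_1(F)$. By proposition \ref{prop-degree}, $\psi$ is bijective on $F$, and hence on $\B_3$.
\end{proof}

\section{Proof of the main theorem}

\subsection*{Adding strands}

\begin{theo}\label{theo-invertible}
For $n\geq 4$, every homomorphism $\phi:B_n\to\B_n$ over $\Sigma_n$ kills $z_n$ and induces an automorphism of $\B_n$.
\end{theo}

\begin{proof}
For $3\leq k\leq n$, let $\phi_k:B_k\to\B_k$ be obtained by restricting $\phi$ to $B_k$ and forgetting the last $n-k$ strands. The numbers $\lambda$ and $\kappa$ of \eqref{e-homology} are the same for all the $\phi_k$ with $k\geq 4$. By lemma \ref{lemm-projections}, $\lambda$ is odd and $[\phi_k(y)]=\lambda[y]$ for all $y\in K_k$.

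We prove by induction on $k$ that $\phi_k$ kills $z_k$, has dense image, and sends $x_{12}$ to a $\K_k$-conjugate of $x_{12}^\lambda$. This is enough, because a surjective endomorphism of $\B_n$ is bijective. The case $k=3$ is theorem \ref{theo-four strands} applied to $\phi_4$. Assume the claim for some $k<n$, and write $\theta=\phi_{k+1}$.

(1) The element $w=\theta(z_k)$ lies in $F_k=\ker\pi_{k+1}$. Its class in $H_1(\K_{k+1})$ is $\lambda[z_k]$, so $w_2\neq 1$. The element $w_2$ is centralized by $\theta(B_k)$, which has dense image in $\B_k$. Thus its conjugacy class in $F_k$ is fixed by the outer action of $\B_k$. By proposition \ref{prop-invariant class}, after conjugating $\theta$ by an element of $F_k$, we may assume that $w_2$ is a power of $z_k$.

(2) The centralizer of $w_2$ in $F_k$ is then $\langle z_k\rangle$. In particular, $w$ is a non-trivial power of $z_k$. The stabilizer of the last strand in $\B_{k+1}$ is the product of $F_k$ with the closure of $B_k$, and the latter centralizes $z_k$. Hence $\theta(B_k)$ lies in the closure of $B_k$.

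By the induction hypothesis, $\theta(x_{12})$ is therefore $\K_{k+1}$-conjugate to $x_{12}^\lambda z_k^e$ for some $e\in\h\Z$. Looking at $H_1(\K_{k+1})$, we find that $e=0$. Since $\theta$ is over $\Sigma_{k+1}$, it follows that every $\theta(x_{ij})$ is $\K_{k+1}$-conjugate to $x_{ij}^\lambda$.

(3) Pure braids preserve the conjugacy class of $x_{i,k+1}$ in $F_k$. So $\theta(x_{i,k+1})$ lies in $F_k$ and is conjugate there to $x_{i,k+1}^\lambda$. The element $\theta(z_{k+1})$ is the product of these $k$ elements and of $w$, so it lies in $F_k$. It commutes with $\theta(x_{1,k+1})$ and $\theta(x_{2,k+1})$, whose centralizers in $F_k$ intersect trivially. Hence $\theta(z_{k+1})=1$.

Thus $\theta$ induces an endomorphism of $F_k$ which satisfies the hypothesis of proposition \ref{prop-degree}. The closure of the image of $\theta$ therefore contains $F_k$. Since $\phi_k$ has dense image and $\theta$ is over $\Sigma_{k+1}$, this closure is all of $\B_{k+1}$.
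\end{proof}

\subsection*{From groups to spaces}

An element $\gamma=(\lambda,f)$ of $\puGT$ acts on the completed operad of parenthesized braids. Hence it acts on $\h{B}_n$ by an endomorphism over $\Sigma_n$ which sends $\sigma_1$ to $\sigma_1^\lambda$ and $z_n$ to $z_n^\lambda$ (see \cite[Section 4]{drinfeld} and \cite[Section 7]{horel}).

\begin{theo}[Minamide-Nakamura \cite{minamidenakamura}]\label{theo-MN}
For $n\geq 4$, this action induces an isomorphism $\pGT\cong\on{Out}(\B_n)$.
\end{theo}

For $c\in\h\Z$, let $\tau_c$ be the endomorphism $\sigma_i\mapsto\sigma_iz_n^c$ of $\h{B}_n$. It commutes with the action of $\pGT$ and it raises $z_n$ to the power $1+n(n-1)c$. In this way, the $\tau_c$ form a copy of the multiplicative monoid $1+n(n-1)\h\Z$.

\begin{coro}\label{coro-groups}
Let $n\geq 4$. Every homomorphism $\phi:B_n\to\h{B}_n$ over $\Sigma_n$ is $\h{K}_n$-conjugate to $\gamma\tau_c$ for a unique pair $(\gamma,c)\in\pGT\times\h\Z$.
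\end{coro}

\begin{proof}
By theorems \ref{theo-invertible} and \ref{theo-MN}, the composite $B_n\to\B_n$ is conjugate to the action of a unique $\gamma\in\pGT$. The conjugating element is pure, because $\Sigma_n$ has trivial center. After conjugation, $\gamma^{-1}\phi$ differs from the identity by a homomorphism from $B_n$ to $\langle z_n\rangle$. So it is some $\tau_c$, and $c$ is determined by the effect on the abelianization.
\end{proof}

For a space $X$ with an action of $\Sigma_n$, we denote by $\Map^h_{\Sigma_n}(\h X,\h X)$ the homotopy fixed points of $\Sigma_n$ on the derived space of self-maps of the profinite completion $\h X$.

\begin{theo}\label{theo-main}
Let $n\geq 4$.
\begin{enumerate}
\item For $X=\E_2(n)/\on{SO}(2)$, the monoid $\Map^h_{\Sigma_n}(\h X,\h X)$ is weakly equivalent to the group $\pGT$, viewed as a discrete group.
\item For $X=\E_2(n)$, there is an isomorphism of monoids
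\[\pi_0\Map^h_{\Sigma_n}(\h X,\h X)\cong\pGT\times\big(1+n(n-1)\h\Z\big).\]
Each component is a classifying space for the group $\langle z_n\rangle\cong\h\Z$.
\end{enumerate}
\end{theo}

\begin{proof}
The space $\E_2(n)$ is aspherical with good fundamental group, so its completion is $B\h{K}_n$ by \cite[Proposition 5.9 and Corollary 5.11]{horel}. We use the universal property of completion and pass to homotopy orbits. This identifies the space in (2) with the space of maps $BB_n\to B\h{B}_n$ over $B\Sigma_n$, where $\h{B}_n$ is viewed as a discrete group. That space is the classifying space of the groupoid of homomorphisms $B_n\to\h{B}_n$ over $\Sigma_n$ and conjugations by $\h{K}_n$. Its components are given by corollary \ref{coro-groups}. Each of these homomorphisms has dense image in $\B_n$, and $\K_n$ has trivial center, so its centralizer in $\h{K}_n$ is $\langle z_n\rangle$.

The group $K_n/\langle z_n\rangle$ is also good, being an iterated extension of finitely generated free groups. So the space in (1) is described in the same way by the endomorphisms of $\B_n$ over $\Sigma_n$ and conjugations by $\K_n$. By theorems \ref{theo-invertible} and \ref{theo-MN}, its monoid of components is $\pGT$, and the centralizers are trivial.
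\end{proof}

We can now compare with the operad. Let $\h{E_2}$ be the profinite completion of $\E_2$ as a weak operad, in the sense of \cite{horel}.

\begin{coro}\label{coro-operad}
For $n\geq 4$, the restriction map
\[\Map^h(\h{E_2},\h{E_2})\to\Map^h_{\Sigma_n}\big(\h{\E_2(n)},\h{\E_2(n)}\big)\]
is a weak equivalence onto the union of the components indexed by $\pGT\times\{1\}$.
\end{coro}

\begin{proof}
By \cite[Theorem 8.4]{horel}, the monoid of components of the source is $\puGT$. An element of $\puGT$ sends $x_{12}$ to a power of itself. Looking at $H_1(\h{K}_k)$, we see that its action on $\h{B}_k$ has $c=0$ in corollary \ref{coro-groups}, for every $k\geq 4$. So it is invertible in these arities, and also in the lower ones, which are retracts of them. This recovers the equality $\puGT=\pGT$ of \cite{schneps}, and it proves the claim on $\pi_0$.

By \cite[Theorem 8.6]{horel} and its proof, the identity component of the source is a classifying space for $\h\Z$, with generator the rotation of the plane. In arity $n$ this rotation is the full twist $z_n$. So the restriction map is a weak equivalence on the identity component, and hence on every component.
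\end{proof}

\subsection*{Arbitrary homomorphisms}

We write $B_n'$ for the commutator subgroup of $B_n$. It is perfect for $n\geq 5$ by \cite{gorinlin}.

\begin{lemm}\label{lemm-commutator subgroup}
For $n\geq 5$, every homomorphism $\theta$ from $B_n'$ to a free profinite group is trivial.
\end{lemm}

\begin{proof}
Let $H$ be the closure of the image and put $e=n(n-1)$. For a conjugate $\sigma$ of $\sigma_1$, let $y_\sigma=\theta(\sigma^ez_n^{-1})$. Any two conjugates of $\sigma_1$ are conjugate under $B_n'$, so the $y_\sigma$ are all conjugate in $H$.

If $\sigma$ and $\sigma'$ commute, then $y_\sigma$ and $y_{\sigma'}$ lie in a procyclic group. They have the same order in every finite quotient of $H$, so they generate the same subgroup. For $n\geq 5$, the commutation graph of the Artin generators is connected. Hence, for $b\in B_n$, the group $\langle y_{b\sigma_ib^{-1}}\rangle$ does not depend on $i$. It is then unchanged when $b$ is multiplied on the right by a generator, so it does not depend on $b$ either.

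This procyclic group is thus normal in $H$. It is central because $B_n'$ is perfect, so all the $y_\sigma$ are equal. If $\sigma$ and $\sigma'$ commute, we get $\theta(\sigma\sigma'^{-1})^e=1$, and hence $\theta(\sigma\sigma'^{-1})=1$. This concludes the proof, because the conjugates of $\sigma_1\sigma_3^{-1}$ generate $B_n'$ when $n\geq 5$.
\end{proof}

\begin{theo}\label{theo-all homomorphisms}
Let $n\geq 5$ and $m\leq n$, and let $\phi:\h{B}_n\to\h{B}_m$ be a continuous homomorphism whose image is not procyclic. Then $m=n$, and $\phi$ is conjugate to $\gamma\tau_c$ for a unique pair $(\gamma,c)\in\pGT\times\h\Z$.
\end{theo}

\begin{proof}
Let $\rho:B_n\to\Sigma_m$ be the induced map. Suppose that its image is cyclic. Then $\phi$ sends $B_n'$ to $\h{K}_m$, which is an iterated extension of free profinite groups. By lemma \ref{lemm-commutator subgroup}, $\phi(B_n')$ is trivial, so the image of $\phi$ is procyclic. This is excluded.

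By a theorem of Kolay \cite{kolay}, for $n\geq 5$, a non-cyclic quotient of $B_n$ of order at most $n!$ is isomorphic to $\Sigma_n$, and the quotient map is the standard one followed by an automorphism. So $m=n$. If this automorphism is inner, a conjugate of $\phi$ is over $\Sigma_n$ and corollary \ref{coro-groups} applies. Uniqueness follows from the same corollary, since a braid that conjugates one homomorphism over $\Sigma_n$ to another is pure.

It remains to exclude the outer automorphisms of $\Sigma_6$. Let $\Delta\in B_6$ be the Garside element. Its square is $z_6$ and its permutation is a product of three disjoint transpositions. So $\rho(\Delta)$ would be a transposition $(ij)$. In the class of $\phi(z_6)=\phi(\Delta)^2$ in $H_1(\h{K}_6)$, the coefficient of $x_{ij}$ would then be odd, and the coefficient of $x_{kl}$ would be even for $\{k,l\}$ disjoint from $\{i,j\}$. But this class is invariant under $\Sigma_6$, because $z_6$ is central and $\rho$ is onto.
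\end{proof}

\begin{rem}\label{rem-sharp}
Theorem \ref{theo-all homomorphisms} fails for $n=4$ because of the composite $B_4\to B_3\subset B_4$.

Theorem \ref{theo-main} fails for $n=3$. Indeed, for every $u\in F$, the formulas $s\mapsto s$ and $t\mapsto utu^{-1}$ define an endomorphism of $\B_3$ over $\Sigma_3$. Choose a surjection $\B_3\to A_5$. Its restriction to $F$ is still onto, and all $3$-cycles are conjugate in $A_5$. So we can choose $u$ in such a way that $s$ and $utu^{-1}$ map to generators of a copy of $A_4$. The corresponding endomorphism is not surjective.
\end{rem}

\end{document}
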